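\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\title{Mad families, uniformization and dominating reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\all}{\mathbf{all}}
\newcommand{\unif}{\mathbf{unif}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\restric}{{\upharpoonright}}
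\newcommand{\conc}{{}^\smallfrown}

\begin{document}
\maketitle

\begin{abstract}
Without using an inaccessible cardinal, we construct a model of ZF+DC which contains a mad family and in which every total relation on the reals has a Borel uniformization on a comeager set. From an inaccessible we obtain a mad family together with all the conclusions of Solovay's theorem, including both uniformization principles. The underlying preservation theorem carries work of Horowitz and Shelah from $\omega^\omega$-bounding forcing notions to ideals which add no dominating real. For every other ideal, regularity fails in our extension.
\end{abstract}

\section{Introduction}
Regularity of all sets of reals comes in two strengths: one can ask that sets be locally trivial, or that relations locally admit Borel choice functions.

\begin{definition}
Let $\I$ be a $\sigma$-ideal on a Polish space. A set is \emph{positive} if it is Borel and not in $\I$.
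\begin{itemize}
\item $\all(\I)$ says that for every positive $B$ and every $X\subseteq B$, some positive $C\subseteq B$ is contained in $X$ or disjoint from $X$.
\item $\unif(\I)$ says that for every positive $B$ and every $R\subseteq B\times 2^\omega$ with all vertical sections nonempty, there are a positive $C\subseteq B$ and a Borel $f:C\to2^\omega$ whose graph is contained in $R$.
\end{itemize}
\end{definition}

Clearly $\unif(\I)$ implies $\all(\I)$. Let $\M$ and $\N$ be the meager and the null ideal on $2^\omega$. Under DC, $\all(\M)$ says that every set has the Baire property and $\all(\N)$ that every set is Lebesgue measurable. By exhaustion, the set $C$ in $\unif(\M)$ or $\unif(\N)$ can be taken so that $B\setminus C$ is meager or null. We write PSP for the perfect set property of all sets. Our starting models are the following.

\begin{theorem}[Solovay, {\cite[Theorem 1]{So70}}]\label{solovay}
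If ZFC with an inaccessible cardinal is consistent, then so is $\mathrm{ZF}+\mathrm{DC}+\unif(\M)+\unif(\N)+\mathrm{PSP}$.
\end{theorem}

\begin{theorem}[Shelah, {\cite[\S\S7--8]{Sh84}}]\label{shelah}
If ZF is consistent, then so is $\mathrm{ZF}+\mathrm{DC}+\unif(\M)$.
\end{theorem}

A \emph{mad family} is an infinite maximal almost disjoint family of infinite subsets of $\omega$. The problem of which regularity properties exclude mad families goes back to Mathias. These are the main known results.

\begin{theorem}\label{known}\
\begin{itemize}
\item[(i)] \emph{(Mathias, \cite{Ma77})} No mad family is analytic.
\item[(ii)] \emph{(T\"ornquist, \cite{To18})} Solovay's model contains no mad family.
\item[(iii)] \emph{(Schrittesser--T\"ornquist, \cite{ST19})} In ZF+DC, the Ramsey property of all sets together with uniformization on Ramsey positive sets excludes mad families. By \emph{He--Luo--Zhang \cite{HLZ26}}, the Ramsey property alone suffices.
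\item[(iv)] \emph{(Horowitz--Shelah, \cite{HS17})} Relative to an inaccessible, ZF+DC is consistent with a mad family and the measurability of all sets for sufficiently absolute $\omega^\omega$-bounding forcing notions, in particular with $\all(\N)$.
\end{itemize}
\end{theorem}

Another model for the measure case of (iv) is in \cite[Example 14.3.6]{LZ20}. Schrittesser and T\"ornquist \cite{ST25} showed that Laver measurability and uniformization within the pointclass $\Sigma^1_2$ are compatible with a mad family in that pointclass.

These results leave three questions about arbitrary sets. Does uniformization for category or measure exclude mad families, as Ramsey uniformization does? How far beyond bounding forcing does (iv) reach? And is the inaccessible needed when the regularity property itself does not require it? We answer them using the following notions.

\begin{definition}\label{bounding}
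Let $\I$ be a $\sigma$-ideal on a Polish space.
\begin{itemize}
\item $\I$ \emph{adds no dominating real} if for every positive $B$ and every Borel map $x\mapsto f_x$ from $B$ to $\omega^\omega$ there is $h\in\omega^\omega$ such that $\{x\in B:\exists^\infty n\ f_x(n)\le h(n)\}$ is positive. Otherwise $\I$ \emph{adds a dominating real}.
\item $\I$ is \emph{almost bounding} if for all such $B$ and $f$ there is $h\in\omega^\omega$ such that, for every sequence $\langle E_k:k\in\omega\rangle$ of infinite subsets of $\omega$, the set $\{x\in B:\forall k\,\exists n\in E_k\ f_x(n)\le h(n)\}$ is positive.
\end{itemize}
\end{definition}

The second notion is a version, for countably many sets $E_k$, of Shelah's almost $\omega^\omega$-bounding property \cite[Chapter VI]{Sh98}. Both $\M$ and $\N$ have it.

\begin{theorem}\label{main}
Let $W\models\mathrm{ZF}+\mathrm{DC}+\all(\M)$. There is a generic extension $W[G]\models\mathrm{ZF}+\mathrm{DC}$ with the same reals which contains a mad family and has the following properties, for all $\sigma$-ideals $\I\in W$ at once.
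\begin{itemize}
\item[(i)] If $\I$ is almost bounding and $W\models\unif(\I)$, then $W[G]\models\unif(\I)$.
\item[(ii)] If $\I$ adds no dominating real and $W\models\unif(\I)$, then $W[G]\models\all(\I)$.
\item[(iii)] If $\I$ adds a dominating real, then $W[G]\models\neg\all(\I)$.
\item[(iv)] If $W\models\unif(\M)+\mathrm{PSP}$, then $W[G]\models\mathrm{PSP}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}\
\begin{itemize}
\item[(i)] $\mathrm{ZF}+\mathrm{DC}+\unif(\M)+{}$``there is a mad family'' is equiconsistent with ZF.
\item[(ii)] Relative to an inaccessible, $\mathrm{ZF}+\mathrm{DC}+\unif(\M)+\unif(\N)+\mathrm{PSP}+{}$``there is a mad family'' is consistent.
\end{itemize}
\end{corollary}

The plan of the proof comes from Shelah \cite{Sh85} and Laguzzi \cite{La14}. One adds the irregular set generically and imposes on its new members a property which survives both amalgamation and the generic reals under consideration. In \cite{La14} the properties are unreachability and unboundedness. Horowitz and Shelah \cite{HS17} saw that for mad families the useful property is to have long gaps, since two approximations can then be amalgamated by letting each grow in the gaps of the other. Forcing with a $\sigma$-closed poset over a choiceless model follows Larson and Zapletal \cite{LZ20}, and mad families were built from perfect pieces by Brendle and Khomskii \cite{BK13}.

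What we add is an order for which every dense set can be met inside any sufficiently thick subset of $\omega$, and for which a Borel family of continuum many conditions can be amalgamated in one step. This gives uniformization, and it uses no collapse of an inaccessible.

Section \ref{prelim} fixes notation and records two elementary facts. Section \ref{tools} develops the forcing and its amalgamation. Theorem \ref{main} is proved in section \ref{proof}, and section \ref{end} lists what remains open.

\section{Preliminaries}\label{prelim}
We work in ZF+DC. This suffices for the classical descriptive set theory we use: the Lusin--Souslin, Kuratowski--Ulam and Mycielski theorems, the topological zero-one law and $\mathbf{\Sigma}^1_1$-boundedness (see \cite{Ke95}), as well as theorem \ref{known}(i). We identify $\Pw$ with $2^\omega$. In $\unif(\I)$, the target $2^\omega$ may be replaced by any Polish space. $\WO\subseteq2^\omega$ is the set of codes of countable well-orders, and $|w|$ is the ordinal coded by $w$.

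An \emph{ideal on $\omega$} contains all finite sets and may equal $\Pw$. It is \emph{tall} if every infinite set has an infinite subset in it. Taking pseudo-intersections shows that a countable intersection of tall ideals is tall. Filters are always proper.

For $g\in\omega^\omega$, a \emph{$g$-interval} is a set of the form $[n,n+g(n)]$. A subset of $\omega$ is \emph{$g$-thick} if it contains infinitely many $g$-intervals. The $g$-thick sets form a dense $G_\delta$.

A \emph{marker set} is an infinite set $D=\{d_0<d_1<\cdots\}$ with $d_{k+1}>d_k+1$ for all $k$. Its \emph{gaps} are the intervals $L_k=(d_k,d_{k+1})$. It is \emph{$g$-wide} if every gap contains the $g$-interval starting at its least element. Every tall ideal contains a $g$-wide marker set. Using a fixed bijection between $\omega$ and $2^{<\omega}$, we also index the gaps as $L_s$ for $s\in2^{<\omega}$, and we put
\[
P_z=\bigcup_{n\in\omega}L_{z\restric n}\qquad(z\in2^\omega).
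\]
These sets are pairwise almost disjoint and disjoint from $D$. If $D$ is $g$-wide, they are all $g$-thick.

The following is a form of Talagrand's characterization of meager hereditary families \cite{Ta80}.

\begin{fact}\label{thick}
Assume $\all(\M)$. If $\Z\subseteq\Pw$ is closed under subsets and finite changes, then there is $g\in\omega^\omega$ such that either
\begin{itemize}
\item[(a)] $\Z$ contains no $g$-thick set, or
\item[(b)] $\Z$ contains the complement of every $g$-thick set.
\end{itemize}
\end{fact}
\begin{proof}
By the zero-one law, one of $\Z$ and $\Pw\setminus\Z$ is comeager; call it $\mathcal C$. There are $S\subseteq\omega$ and a partition of $\omega$ into finite intervals $\Pi_k$ such that $\mathcal C$ contains every set which agrees with $S$ on infinitely many $\Pi_k$ (\cite[Theorem 2.2.4]{BJ95}). Take $g$ such that every $g$-interval contains some $\Pi_k$, and let $P$ be $g$-thick. Then both $P\cap S$ and $(\omega\setminus P)\cup S$ belong to $\mathcal C$. If $\mathcal C=\Pw\setminus\Z$, the first gives $P\notin\Z$. If $\mathcal C=\Z$, the second gives $\omega\setminus P\in\Z$.
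\end{proof}

\begin{fact}\label{MN}
$\M$ and $\N$ are almost bounding.
\end{fact}
\begin{proof}
A Borel map from a set of positive measure to $\omega^\omega$ is continuous, hence bounded, on a compact set of positive measure. This settles $\N$.

If $B$ is nonmeager, take $H\subseteq B$ which is a dense $G_\delta$ in a nonempty open set and on which $x\mapsto f_x$ is continuous. Let $h$ eventually dominate $f_x$ for all $x$ in a countable dense subset of $H$. For each infinite $E$, the set $\{x\in H:\exists n\in E\ f_x(n)\le h(n)\}$ is open and dense in $H$. A countable intersection of such sets is nonmeager.
\end{proof}

\section{Neutral sets and amalgamation}\label{tools}
Throughout this section we work in $W$.

\paragraph{Filters of intervals.}
Our filters are filters on the countable set of nonempty finite intervals of $\omega$. For $U\subseteq\omega$, let $\Av(U)$ be the set of intervals disjoint from $U$.

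\begin{definition}
Let $I,K$ be ideals on $\omega$ and let $\F$ be a filter.
\begin{itemize}
\item $\F$ \emph{avoids} $I$ if $\Av(U)\in\F$ for all $U\in I$.
\item $\F$ \emph{captures} $K$ if there are $Y_n\in\F$ $(n\in\omega)$ such that, whenever $F_n\in Y_n$ for all $n$, there is an infinite $E$ with $\bigcup_{n\in E}F_n\in K$.
\item $K$ is \emph{$I$-large} if every filter avoiding $I$ is contained in a filter capturing $K$.
\end{itemize}
\end{definition}

Capturing is preserved by enlarging $\F$ or $K$. Being $I$-large is preserved by enlarging $K$ or $I$.

\begin{fact}\label{intersection}
A filter which captures each of $K_0,K_1,\dots$ captures $\bigcap_kK_k$. A countable intersection of $I$-large ideals is $I$-large.
\end{fact}
\begin{proof}
Let $\langle Y^k_n:n\in\omega\rangle$ witness that $K_k$ is captured, and put $Y_n=\bigcap_{k,m\le n}Y^k_m$. Suppose $F_n\in Y_n$ for all $n$. If $k\le n_0<n_1<\cdots$, then $F_{n_i}\in Y_i^k$ for all $i$. So we can choose infinite sets $E_0\supseteq E_1\supseteq\cdots$ with $\bigcup_{n\in E_k}F_n\in K_k$. If $E$ is an infinite pseudo-intersection of them, then $\bigcup_{n\in E}F_n$ lies in every $K_k$.

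For the second statement, start with a filter avoiding $I$. Every larger filter avoids $I$ as well, so by DC there is an increasing chain above it whose $k$th member captures $K_k$. Apply the first statement to the union of the chain.
\end{proof}

\paragraph{The forcing.}
A condition consists of a part of the mad family and an ideal which restricts later growth. Members of the family carry ordinal labels, which play a role only in lemma \ref{dominating}.

\begin{definition}
A condition in $\PP$ is a pair $p=(\rho_p,I_p)$ such that
\begin{itemize}
\item $\rho_p:\A_p\to\WO$ is a function with analytic graph, and $\A_p$ is an infinite almost disjoint family of infinite subsets of $\omega$;
\item $I_p$ is a tall coanalytic ideal on $\omega$.
\end{itemize}
Suppose $\rho_p\subseteq\rho_q$ and $I_q\subseteq I_p$. A set $Z\subseteq\omega$ is \emph{neutral} for $(p,q)$ if
\[
\forall A\in\A_q\setminus\A_p\ (A\cap Z\text{ is finite})\quad\text{and}\quad\forall U\in I_p\ (U\cap Z\in I_q).
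\]
The neutral sets form an ideal $K(p,q)$. We order $\PP$ by
\[
q\le p\iff\rho_p\subseteq\rho_q,\ I_q\subseteq I_p,\text{ and }K(p,q)\text{ is $I_p$-large}.
\]
An extension $q\le p$ is \emph{supported on $P$ over $p$} if $\omega\setminus P\in K(p,q)$.
\end{definition}

The order is reflexive, since $K(p,p)=\Pw$. If $r\le q\le p$, then $K(q,r)$ is $I_q$-large and hence $I_p$-large, and
\begin{equation}\label{trans}
K(p,q)\cap K(q,r)\subseteq K(p,r).
\end{equation}
So $r\le p$ by fact \ref{intersection}.

We code conditions by reals, using universal analytic and coanalytic sets. A family $\langle q_x:x\in B\rangle$ of conditions is \emph{Borel} if $B$ is Borel and some Borel function assigns to each $x\in B$ a code of $q_x$.

\begin{lemma}\label{basic}\
\begin{itemize}
\item[(i)] $\PP$ is $\sigma$-closed.
\item[(ii)] If $A\in I_p$ is infinite and almost disjoint from all members of $\A_p$, and $w\in\WO$, then $(\rho_p\cup\{(A,w)\},I_p)\le p$.
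\end{itemize}
\end{lemma}
\begin{proof}
(i) Given $p_0\ge p_1\ge\cdots$, the pair $q=(\bigcup_n\rho_{p_n},\bigcap_nI_{p_n})$ is a condition. For each $k$, the ideal $K(p_k,q)=\bigcap_{n\ge k}K(p_k,p_n)$ is $I_{p_k}$-large by fact \ref{intersection}.

(ii) The set $\omega\setminus A$ is neutral, and every filter avoiding $I_p$ contains $\Av(A)$. Take $Y_n=\Av(A)$ for all $n$.
\end{proof}

\paragraph{Localization.}
By shrinking the ideal we can make every later extension leave infinitely many prescribed gaps neutral.

\begin{lemma}\label{guard}
Let $p\in\PP$, let $D\in I_p$ be a marker set with gaps $L_k$, and let $J$ be a tall Borel ideal on $\omega$. There is $p'\le p$ such that for all $q\le p'$ and all $E\notin J$ there is an infinite $E'\subseteq E$ with $\bigcup_{k\in E'}L_k\in K(p,q)$.

In particular, for all $p$ and $g$ there is $p'\le p$ such that $K(p,q)$ contains a $g$-thick set whenever $q\le p'$.
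\end{lemma}
\begin{proof}
Write $L[E]=\bigcup_{k\in E}L_k$ and $\pi(U)=\{k:U\cap L_k\ne\emptyset\}$. Let
\[
I'=\{U\in I_p:\pi(U)\in J\},\qquad p'=(\rho_p,I').
\]
Then $I'$ is a coanalytic ideal. To see that it is tall, let $U\in I_p$ be infinite. If $\pi(U)$ is finite, then $U\in I'$. Otherwise choose an infinite $E\subseteq\pi(U)$ in $J$; then $U\cap L[E]$ is infinite and in $I'$. Note also that
\begin{equation}\label{LE}
L[E]\in K(p,p')\quad\text{for every }E\in J.
\end{equation}

A filter avoiding $I_p$ contains $Y=\Av(D\cup[0,d_0])$, and each interval in $Y$ lies in a single gap. Given $F_n\in Y$, say $F_n\subseteq L_{k_n}$, tallness of $J$ gives an infinite $S$ with $\{k_n:n\in S\}\in J$. By (\ref{LE}), the filter captures $K(p,p')$. Thus $p'\le p$.

Now let $q\le p'$ and $E\notin J$. The sets $\{L_k:k\in E\setminus E_0\}$, for $E_0\in J$, generate a filter which avoids $I'$. Extend it to a filter capturing $K(p',q)$, with witnesses $Y_n$. For each $n$ there is $k_n\in E\setminus n$ with $L_{k_n}\in Y_n$. Hence $L[E']\in K(p',q)$ for some infinite $E'\subseteq E$. Shrinking $E'$, we may assume that $E'\in J$. Then $L[E']\in K(p,q)$ by (\ref{trans}) and (\ref{LE}).

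For the last statement, take $D$ to be $g$-wide, $J$ the ideal of sets of density zero, and $E=\omega$.
\end{proof}

\begin{lemma}\label{local}
Let $\D\subseteq\PP$ be dense below $p$. There is $g\in\omega^\omega$ such that for every $g$-thick set $P$, some $q\le p$ in $\D$ is supported on $P$ over $p$.
\end{lemma}
\begin{proof}
The family $\Z=\bigcup\{K(p,q):q\le p,\ q\in\D\}$ is closed under subsets and finite changes. By lemma \ref{guard} and density, it contains a $g$-thick set for every $g$. So alternative (b) of fact \ref{thick} holds.
\end{proof}

\paragraph{Amalgamation.}
Conditions supported along different branches of the tree of gaps can be merged all at once.

\begin{lemma}\label{amal}
Let $p\in\PP$, let $D\in I_p$ be a marker set, and let $B\subseteq2^\omega$ be a nonempty Borel set. Suppose that $\langle q_x:x\in B\rangle$ is a Borel family of extensions of $p$, and that each $q_x$ is supported on $P_x$ over $p$. Then there is $q\in\PP$ with $q\le q_x$ for all $x\in B$.
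\end{lemma}
\begin{proof}
Write $\A_x,\rho_x,I_x$ for the components of $q_x$, and $K_x=K(p,q_x)$. Every set almost disjoint from $P_x$ belongs to $K_x$. Put
\[
\rho_q=\bigcup_{x\in B}\rho_x,\qquad I_q=\bigcap_{x\in B}I_x.
\]
Since the family is Borel, $\rho_q$ is analytic and $I_q$ is coanalytic. Every member of $\A_x\setminus\A_p$ is almost contained in $P_x$. So for $x\ne y$, the members of $\A_x\setminus\A_p$ are almost disjoint from those of $\A_y\setminus\A_p$. It follows that $\rho_q$ is a function with almost disjoint domain.

To see that $I_q$ is tall, let $U\in I_p$ be infinite. If $U\cap P_x$ is finite for all $x\in B$, then $U\in I_p\cap K_x\subseteq I_x$ for all $x\in B$. Otherwise choose $x\in B$ and an infinite $U'\subseteq U\cap P_x$ in $I_x$. For all other $y\in B$ we have $U'\in I_p\cap K_y\subseteq I_y$. Thus $q$ is a condition.

Fix $x\in B$. Since $I_x\subseteq I_p$ and $\A_p\subseteq\A_x$,
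\begin{equation}\label{others}
\bigcap_{y\in B\setminus\{x\}}K_y\subseteq K(q_x,q).
\end{equation}
Let $\F$ be a filter avoiding $I_x$. We must extend it to a filter capturing $K(q_x,q)$. As $\omega\setminus P_x\in K_x$, we have $U\setminus P_x\in I_x$ for all $U\in I_p$, and so
\begin{equation}\label{off}
\Av(U\setminus P_x)\in\F\quad\text{for every }U\in I_p.
\end{equation}

For $s\in2^{<\omega}$, let $Y_s$ be the set of intervals contained in some $L_t$ with $t\supseteq s$. Applying (\ref{off}) to $D\cup[0,d_0]$ gives $Y_\emptyset\in\F$. Moreover $\Av(L_s)\in\F$, since $L_s$ is finite, and
\[
Y_s\cap\Av(L_s)\subseteq Y_{s\conc0}\cup Y_{s\conc1}.
\]
Hence, if $Y_s$ meets every member of $\F$, so does one of $Y_{s\conc0}$ and $Y_{s\conc1}$. We obtain $z\in2^\omega$ such that $\F$ and the decreasing sets $Y_{z\restric n}$ generate a filter $\F'$.

If $F_n\in Y_{z\restric n}$ for all $n$, then $\bigcup_nF_n$ is almost disjoint from $P_y$ for every $y\ne z$. So $\F'$ captures $\bigcap_{y\in B\setminus\{z\}}K_y$. There are two cases.

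\textsc{Case 1}: $z=x$ or $z\notin B$. Then $\F'$ captures $K(q_x,q)$ by (\ref{others}).

\textsc{Case 2}: $z\in B\setminus\{x\}$. For large $n$ we have $Y_{z\restric n}\subseteq\Av(P_x)$, so $\Av(P_x)\in\F'$. Together with (\ref{off}), this shows that $\F'$ avoids the whole of $I_p$. Since $q_z\le p$, some filter $\F''\supseteq\F'$ captures $K_z$. By fact \ref{intersection}, $\F''$ captures $\bigcap_{y\in B}K_y$, and hence $K(q_x,q)$.
\end{proof}

\section{Uniformization with a mad family}\label{proof}
Let $G$ be $\PP$-generic over $W$, and put $\rho=\bigcup_{p\in G}\rho_p$ and $\A=\operatorname{dom}\rho$. A $\sigma$-closed forcing over a model of ZF+DC preserves DC and adds no $\omega$-sequences of ground model elements. So $W$ and $W[G]$ have the same reals, Borel sets and Borel functions, and a $\sigma$-ideal of $W$ has the same positive sets in both. We prove theorem \ref{main} one clause at a time, arguing in $W$.

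\begin{lemma}\label{mad}
$\A$ is a mad family in $W[G]$.
\end{lemma}
\begin{proof}
Since $G$ is a filter, $\A$ is an infinite almost disjoint family. Let $p\in\PP$ and let $Y\subseteq\omega$ be infinite. Either $Y$ has infinite intersection with a member of $\A_p$, or lemma \ref{basic}(ii) lets us add an infinite subset of $Y$ lying in $I_p$. Maximality follows by genericity.
\end{proof}

\begin{lemma}\label{uniformization}
If $\I$ is almost bounding and $W\models\unif(\I)$, then $W[G]\models\unif(\I)$.
\end{lemma}
\begin{proof}
Let $B$ be positive, and let $p$ force that $\dot R\subseteq B\times2^\omega$ has nonempty sections. For $x\in B$, the set
\[
\D_x=\{q\le p:\exists y\in2^\omega\ q\Vdash(x,y)\in\dot R\}
\]
is dense below $p$. By $\unif(\I)$, there are a positive $B_1\subseteq B$ and a Borel map $x\mapsto g_x$ on $B_1$ such that $g_x$ satisfies lemma \ref{local} for $\D_x$. Let $h$ witness the almost bounding property for this map, and take an $h$-wide marker set $D\in I_p$.

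Call $t\in2^{<\omega}$ \emph{good for $x$} if $g_x(\min L_t)\le h(\min L_t)$. In that case $L_t$ contains a $g_x$-interval. Apply the choice of $h$ to the countably many infinite sets $\{\min L_{s\conc0^j}:j\in\omega\}$, $s\in2^{<\omega}$. We find that
\[
B_2=\{x\in B_1:\forall s\,\exists j\ (s\conc0^j\text{ is good for }x)\}
\]
is positive.

Fix a Borel injection $e:B_2\to2^\omega$. For $x\in B_2$ define $t_0=\emptyset$ and
\[
t_{k+1}=t_k\conc1\conc e(x)(k)\conc0^j,
\]
where $j$ is least such that this sequence is good for $x$. Let $z(x)=\bigcup_kt_k$. The map $z$ is Borel. It is injective, because $e(x)$ is recovered from $z(x)$ by repeatedly reading a $1$, recording the next bit, and skipping the zeros that follow. Infinitely many initial segments of $z(x)$ are good for $x$, so $P_{z(x)}$ is $g_x$-thick.

By the choice of $g_x$, for each $x\in B_2$ there are $y_x$ and $q_x\le p$ such that $q_x$ is supported on $P_{z(x)}$ over $p$ and forces $(x,y_x)\in\dot R$. By $\unif(\I)$ again, $y_x$ and a code of $q_x$ can be chosen as Borel functions of $x$ on a positive $C\subseteq B_2$. By the Lusin--Souslin theorem, $z[C]$ is Borel and $z^{-1}$ is Borel on it. Lemma \ref{amal}, with index set $z[C]$, gives a condition $q\le p$ below all $q_x$ for $x\in C$. It forces that $x\mapsto y_x$ uniformizes $\dot R$ on $C$.
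\end{proof}

\begin{lemma}\label{regularity}
If $\I$ adds no dominating real and $W\models\unif(\I)$, then $W[G]\models\all(\I)$.
\end{lemma}
\begin{proof}
Let $B$ be positive and let $p\Vdash\dot\chi:B\to2$. For $x\in B$ and $i<2$, put
\[
\Z_x^i=\bigcup\{K(p,q):q\le p,\ q\Vdash\dot\chi(x)=i\}.
\]
The families $\Z^0_x$ and $\Z^1_x$ cannot both satisfy alternative (b) of fact \ref{thick}. Otherwise take a single $g$ which works for both, a $g$-wide marker set in $I_p$, and distinct $z_0,z_1\in2^\omega$. For $i<2$ there would be $q_i\le p$ supported on $P_{z_i}$ and forcing $\dot\chi(x)=i$. These two conditions would be compatible by lemma \ref{amal}.

So one of the two families satisfies (a). By $\unif(\I)$, there are a positive $B_1\subseteq B$, a fixed $i<2$ and a Borel map $x\mapsto g_x$ such that
\begin{equation}\label{nothick}
\Z^i_x\text{ contains no $g_x$-thick set}\qquad(x\in B_1).
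\end{equation}
We now use twice that $\I$ adds no dominating real.

\textsc{Step 1}: \emph{a marker set.} Let $f_x(n)$ be the least $m$ such that $(n,m]$ contains two disjoint $g_x$-intervals. There are an increasing $h$ and a positive $B_2\subseteq B_1$ such that $f_x(n)\le h(n)$ infinitely often for each $x\in B_2$. Choose a marker set $D\in I_p$ with $d_{k+1}>h(d_k)$ for all $k$, and let
\[
E_x=\{k:L_k\text{ contains a $g_x$-interval}\}.
\]
If $d_k\le n<d_{k+1}$ and $f_x(n)\le h(n)$, then $(d_k,d_{k+2})$ contains two disjoint $g_x$-intervals. One of them misses $d_{k+1}$, so $k$ or $k+1$ is in $E_x$. Thus $E_x$ is infinite for $x\in B_2$.

\textsc{Step 2}: \emph{a tall ideal.} For $x\in B_2$, let $f'_x(n)$ be the least $m\ge n$ with $|E_x\cap[n,m]|\ge2n$. There are an increasing $h'$ and a positive $C\subseteq B_2$ such that $f'_x(n)\le h'(n)$ infinitely often for each $x\in C$. Choose $0=a_0<a_1<\cdots$ with $a_{j+1}>h'(a_j)$, and let
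\[
J=\Big\{E\subseteq\omega:\sup_j|E\cap[a_j,a_{j+1})|<\infty\Big\}.
\]
This is a tall Borel ideal. If $f'_x(n)\le h'(n)$, then $[n,f'_x(n)]$ meets at most two of the intervals $[a_j,a_{j+1})$, so one of them contains at least $n$ points of $E_x$. Hence $E_x\notin J$ for all $x\in C$.

Let $p'\le p$ be given by lemma \ref{guard} for $D$ and $J$. If $x\in C$ and $q\le p'$, then that lemma, applied to $E_x$, puts a $g_x$-thick set in $K(p,q)$. By (\ref{nothick}), $q$ does not force $\dot\chi(x)=i$. Therefore $p'$ forces that $\dot\chi$ has constant value $1-i$ on $C$.
\end{proof}

\begin{lemma}\label{dominating}
If $\I$ adds a dominating real, then $W[G]\models\neg\all(\I)$.
\end{lemma}
\begin{proof}
In $W[G]$ define, for $g\in\omega^\omega$,
\[
\operatorname{rk}(g)=\sup\{|\rho(A)|:A\in\A\text{ and $\omega\setminus A$ is not $g$-thick}\},
\]
and let $X=\{g:\operatorname{rk}(g)\text{ is an even ordinal}\}$. We claim that $X$ and its complement both meet every dominating family $H\subseteq\omega^\omega$ belonging to $W$.

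Let $p\in\PP$. By theorem \ref{known}(i) and tallness, there is an infinite $A\in I_p$ almost disjoint from all members of $\A_p$. Since $H$ is dominating, there is $g\in H$ such that all but finitely many $g$-intervals meet $A$. Then $\omega\setminus A$ is not $g$-thick. The range of $\rho_p$ is an analytic subset of $\WO$. So we can choose $w\in\WO$ with $|w|$ above all ordinals coded in this range, and of whichever parity we like.

Let $p_1=(\rho_p\cup\{(A,w)\},I_p)$. By lemma \ref{guard}, there is $p_2\le p_1$ such that $K(p_1,q)$ contains a $g$-thick set for each $q\le p_2$. Then every member of $\A_q\setminus\A_{p_1}$ has $g$-thick complement. Hence $p_2$ forces $\operatorname{rk}(g)=|w|$, and the claim follows by genericity.

Now let $B$ and $x\mapsto f_x$ witness that $\I$ adds a dominating real. For each positive $C\subseteq B$, the family $\{f_x:x\in C\}$ is dominating and belongs to $W$. So $\{x\in B:f_x\in X\}$ neither contains $C$ nor is disjoint from it.
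\end{proof}

\begin{lemma}\label{psp}
If $W\models\unif(\M)+\mathrm{PSP}$, then $W[G]\models\mathrm{PSP}$.
\end{lemma}
\begin{proof}
Let $p$ force that $\dot X\subseteq2^\omega$ is uncountable. For $P\subseteq\omega$, put
\[
X_P=\{y:\text{some $q\le p$ supported on $P$ over $p$ forces }y\in\dot X\}.
\]
If $P\setminus P'$ is finite, then $X_P\subseteq X_{P'}$.

\textsc{Step 1}: \emph{there is $g$ such that $X_P$ is uncountable for every $g$-thick $P$.} Suppose not, and apply fact \ref{thick} to $\{Z:X_{\omega\setminus Z}\text{ is uncountable}\}$. Alternative (a) holds, so $X_P$ is countable for comeager many $P$. By $\unif(\M)$, there are a comeager Borel set $H$ and Borel maps $e_n:H\to2^\omega$ with $X_P\subseteq\{e_n(P):n\in\omega\}$ for $P\in H$. The set
\[
S=\{y:\exists n\ (e_n^{-1}\{y\}\text{ is nonmeager})\}
\]
is countable. For $y\notin S$, only meager many $P'$ satisfy $y\in X_{P'}$. So for each $P\in H$ we have $X_P\cap X_{P'}\subseteq S$ for comeager many $P'$. By the Kuratowski--Ulam theorem, $X_{P\cap P'}\subseteq S$ for comeager many pairs $(P,P')$.

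On the other hand, the conditions forcing $y\in\dot X$ for some $y\notin S$ are dense below $p$. By lemma \ref{local}, there is $g'$ such that $X_Q\not\subseteq S$ for all $g'$-thick $Q$. But $P\cap P'$ is $g'$-thick for comeager many pairs, a contradiction.

\textsc{Step 2}: \emph{choosing distinct points.} Take $g$ from Step 1 and a $g$-wide marker set $D\in I_p$. By PSP, for each $x\in2^\omega$ there is a continuous injection $j_x:2^\omega\to X_{P_x}$. By $\unif(\M)$, we may take $x\mapsto j_x$ Borel on a comeager set. Then $(x,u)\mapsto j_x(u)$ is defined and continuous on a dense $G_\delta$ set $H'\subseteq2^\omega\times2^\omega$. The relation
\[
(x,u)\sim(x',u')\iff x=x'\ \text{ or }\ j_x(u)=j_{x'}(u')
\]
is meager in $H'\times H'$, since for fixed $x,u,x'$ the second equation has at most one solution $u'$. By Mycielski's theorem, $H'$ contains a Cantor set of pairwise unrelated points. Projecting it to the first coordinate gives a Cantor set $B\subseteq2^\omega$ and a continuous injection $x\mapsto y_x$ on $B$ with $y_x\in X_{P_x}$.

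\textsc{Step 3}: \emph{amalgamating.} Apply $\unif(\M)$ inside $B$, which is homeomorphic to $2^\omega$. We get a Cantor set $C\subseteq B$ and a Borel family $\langle q_x:x\in C\rangle$ such that $q_x\le p$ is supported on $P_x$ over $p$ and forces $y_x\in\dot X$. The common extension given by lemma \ref{amal} forces that $\dot X$ contains the perfect set $\{y_x:x\in C\}$.
\end{proof}

Lemmas \ref{mad}--\ref{psp} prove theorem \ref{main}. For corollary \ref{cor}, use fact \ref{MN} and let $W$ be the model of theorem \ref{shelah} for (i), and the model of theorem \ref{solovay} for (ii).

\begin{remark}
Among the ideals with $W\models\unif(\I)$, the dividing line is exact:
\[
W[G]\models\all(\I)\iff\I\text{ adds no dominating real}.
\]
\end{remark}

\section{Concluding remarks and open questions}\label{end}
The construction leaves the following problems unsettled.
\begin{itemize}
\item[(Q1)] Is a mad family consistent with ZF+DC and the Laver measurability of all sets, or with their Hechler measurability? By lemma \ref{dominating} our model gives neither. The result of \cite{ST25} concerns only the second projective level.
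\item[(Q2)] Can ``almost bounding'' be weakened to ``adds no dominating real'' in theorem \ref{main}(i)? The proof of lemma \ref{regularity} supplies infinitely many suitable gaps for each $x$, but lemma \ref{amal} needs them to lie along a different branch for each $x$.
\item[(Q3)] Neeman and Norwood \cite{NN18} proved that $\mathrm{AD}^+$ excludes mad families. Does $\mathrm{AD}+\mathrm{DC}$ suffice? By corollary \ref{cor}, a proof would have to use more than the perfect set property and uniformization on comeager and conull sets.
\end{itemize}

\end{document}
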